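\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\nh}{\hat n}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\begin{center}
{\LARGE \bf Light-Front Holography for Arbitrary Fock States\\[4pt]
and Spin-Flip Amplitudes}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Light-front holography matches the form factor of a two-parton wavefunction
to an overlap integral in anti-de Sitter (AdS) space. We extend this exact
correspondence to any number of partons, to any spin, and to all moments of
the generalized parton distributions at zero skewness. The AdS coordinate is
identified with the momentum-weighted transverse radius of the Fock state,
$z^2=\sum_i x_i\mbf r_i^2$, and the remaining variables are expanded in
multiplets of an internal $SU(2)$ group. The Drell-Yan-West overlap of any two
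multiplets is then a finite sum of local AdS overlaps, for arbitrary radial
profiles. No other variable with a canonical kinetic term reproduces the
gravitational form factor. In particular, the customary spectator variable
fails for three or more partons. As applications we construct the $n$-parton
wavefunctions dual to modes of twist $n$, and we derive the five-dimensional
Pauli coupling of the nucleon, which is usually fitted, as an expectation value
in the parton state. The gravitomagnetic form factor $B(Q^2)$ vanishes for
every superposition of doublets. A simple three-quark doublet, with exchange
terms neglected, gives the soft-wall anomalous moments $F_2^p(0)=2$ and
$F_2^n(0)=-2$.
\end{abstract}

\section{Exclusive Amplitudes and the Fifth Dimension}

Form factors and generalized parton distributions probe a hadron without
breaking it up, and are therefore sensitive to its wavefunction. In
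light-front quantization the connection is exact. Matrix elements of the plus
components of currents are given by the Drell-Yan-West (DYW) overlap of
light-front wavefunctions (LFWFs), summed over Fock
states~\cite{DYW,BD,Soper}. In the gauge/gravity duality~\cite{AdSCFT} the
same matrix elements are integrals over one extra coordinate $z$ of two
normalizable modes and a bulk-to-boundary propagator~\cite{PS}.

Brodsky and de T\'eramond discovered that the two expressions coincide for a
state of two partons if $z^2=x(1-x)\mbf b_\perp^2$~\cite{BdT06,BdT07}, and
they later found the same mapping from the energy-momentum
tensor~\cite{BdT08}. An AdS mode then determines a LFWF. This result underlies
light-front holographic QCD~\cite{Review} and its extensions to parton
distributions and to sums over twist~\cite{Univ}.

Two restrictions have remained. First, for $n>2$ partons the mapping uses the
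separation $\zeta$ between the struck parton and the cluster of spectators. It
gives an effective one-particle density rather than a wavefunction, and
$\zeta$ depends on which parton is struck. The resulting distribution in $x$
is flat, so it cannot hold for each of three constituents without violating
the momentum sum rule. Second, as noted in the review~\cite{Review}, the Pauli
form factor has not been mapped. It is obtained by adding to the AdS action
the nonminimal term of Abidin and Carlson~\cite{AC09}, with a strength taken
from experiment~\cite{AC09,Sufian}, or from quark-diquark wavefunctions
normalized to the measured moments~\cite{Diquark}. For the gravitational
spin-flip form factor, Cao {\it et al.}~\cite{Cao} have recently shown how the
AdS result $B=0$ arises in a two-body quark-diquark state.

In this paper we remove both restrictions. The coordinates which we use are
not new. Building on the bilocal construction of Ref.~\cite{Bilocal} and on
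Metsaev's light-cone description of AdS fields~\cite{Metsaev}, de Mello Koch,
Roy and Van Zyl~\cite{dMK} identified $z$ for $n$ free scalar constituents.
They also found the rotation group which mixes $z$ with the transverse plane,
and the free bulk wave equation. Our spinor form of these coordinates, which
accommodates parton helicity, is an impact-space analog of the description of
phase space by Henning and Melia~\cite{HM}.

Our contribution is the mapping of the currents. As we shall show, these
coordinates turn every DYW overlap into local AdS couplings with calculable
coefficients, whatever the confining dynamics. The main result is
Eq.~(\ref{eq:main}). It is a kinematical identity for the plus components of
pointlike currents at $q^+=0$, which is also the setting of the two-parton
mapping.

\section{Currents in AdS Space}

We set the AdS radius to one and write
$ds^2=(dx^+dx^--d\mbf X^2-dz^2)/z^2$. The momentum transfer has $q^+=0$ and
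transverse part $\mbf q$, with $Q=|\mbf q|$. The propagator of a massless
field of spin $j\ge1$ is the decaying solution of
$z^{2j-1}\partial_z(z^{1-2j}\partial_zV_j)=Q^2V_j$ which equals one at $z=0$,
\begin{equation}\label{eq:V}
V_j(Qz)=\frac{2}{\Gamma(j)}\Big(\frac{Qz}{2}\Big)^{j}K_j(Qz)
=\frac1{\Gamma(j)}\int_0^\infty du\,u^{j-1}e^{-u-Q^2z^2/4u}.
\end{equation}
For a scalar mode $\Phi=z^{3/2}\phi$ of unit charge, the electromagnetic and
gravitational form factors are~\cite{PS,BdT08}
\begin{equation}\label{eq:FA}
F(Q^2)=\int dz\,V_1(Qz)|\phi(z)|^2,\qquad
A(Q^2)=\int dz\,V_2(Qz)|\phi(z)|^2 .
\end{equation}

\subsection{Derivative Couplings}

Modes with spin also couple to derivatives of the external field. A surface of
constant $x^\pm$ is the hyperbolic space $H_3$, on which we use the orthonormal
frame $(z\partial_1,z\partial_2,-z\partial_z)$ and the covariant derivative
$\nabla_a$. Writing the Gaussian in (\ref{eq:V}) as a Fourier integral gives
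the familiar boundary representation
\begin{equation}\label{eq:Poisson}
\mathcal A_j\equiv z^{1-j}V_j(Qz)\,e^{i\mbf q\cdot\mbf X}
=j\int\frac{d^2\mbf r}{\pi}\;p^{\,j+1}e^{i\mbf q\cdot\mbf r},\qquad
p=\frac{z}{z^2+(\mbf r-\mbf X)^2}.
\end{equation}
At $\mbf X=0$ the gradient of $\ln p$ is the unit vector
\begin{equation}\label{eq:n}
\nh=\frac{(2z\mbf r,\;z^2-\mbf r^2)}{z^2+\mbf r^2},\qquad
\frac{d\nh}{4\pi}=\frac{z^2\,d^2\mbf r}{\pi(z^2+\mbf r^2)^2},\qquad
\frac{1+\nh^3}{2}=\frac{z^2}{z^2+\mbf r^2}.
\end{equation}
It is the direction in which the boundary point $\mbf r$ is seen from the
bulk.

The function $f=1/p$ is linear in the embedding coordinates
$(1,\mbf X,z^2+\mbf X^2)/z$ of $H_3$. Along a geodesic with initial velocity
$w$ it therefore equals $f\cosh(|w|t)+(w\cdot\nabla f)\sinh(|w|t)/|w|$. The
$\ell$-th $t$-derivative of $f^{-j-1}$ at $t=0$ is its $\ell$-th covariant
derivative contracted with $\ell$ factors of $w$. Terms proportional to
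$|w|^2$ are pure traces. Since $\nabla f=-f\nh$, we obtain
\begin{equation}\label{eq:STF}
\nabla^{\langle a_1}\cdots\nabla^{a_\ell\rangle}p^{\,j+1}
=(j+1)\cdots(j+\ell)\;\nh^{\langle a_1}\cdots\nh^{a_\ell\rangle}\,p^{\,j+1},
\end{equation}
where the brackets denote the symmetric traceless part. Define the local
derivatives of the propagator
\begin{equation}
V_j^{a_1\dots a_\ell}(\mbf q,z)
=z^{j-1}\,\nabla^{\langle a_1}\cdots\nabla^{a_\ell\rangle}
\mathcal A_j\big|_{\mbf X=0}.
\end{equation}
Each covariant derivative of $p^{\,j+1}$ is bounded by a multiple of
$p^{\,j+1}$, so we may differentiate (\ref{eq:Poisson}) under the integral.
With (\ref{eq:n}) and (\ref{eq:STF}) this gives
\begin{equation}\label{eq:master}
\int\frac{d\nh}{4\pi}\Big(\frac{1+\nh^3}{2}\Big)^{j-1}
\nh^{\langle a_1}\cdots\nh^{a_\ell\rangle}\,e^{i\mbf q\cdot\mbf r(\nh,z)}
=\frac{V_j^{a_1\dots a_\ell}(\mbf q,z)}{j(j+1)\cdots(j+\ell)} .
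\end{equation}
For $\ell=0$ the numerator is $V_j$. For $\ell=1$ it is
\begin{equation}\label{eq:Va}
V_j^a=\big(iz\,\mbf q\,V_j,\;(j-1)V_j-z\partial_zV_j\big).
\end{equation}

\subsection{Dirac Modes and the Pauli Term}

For a Dirac field $\Psi=z^2\psi$ with charge $e$ and Pauli coupling $c$, the
Lagrangian is
\begin{equation}
\mathcal L=\bar\psi\Big[i\gamma^\mu\partial_\mu+\gamma_5\partial_z-\mu(z)
+e\gamma^\mu A_\mu+\frac{c\,z}{2}\,\sigma^{AB}F_{AB}\Big]\psi,
\qquad \mu(z)=\frac{\nu+\frac12}{z}+\kappa^2z ,
\end{equation}
with $\sigma^{AB}=\frac i2[\Gamma^A,\Gamma^B]$ and
$\Gamma^A=(\gamma^\mu,-i\gamma_5)$. The soft-wall model has $\kappa>0$. The
hard-wall model has $\kappa=0$ and $z\le z_0$. A mode of mass $M$ is
$\psi=(\phi_+P_R+\phi_-P_L)u(P)e^{-iP\cdot x}$, where
\begin{equation}\label{eq:Dirac}
M\phi_-=-\phi_+'+\mu\phi_+,\qquad M\phi_+=\phi_-'+\mu\phi_-,\qquad
\int dz\,\phi_\pm^2=1 .
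\end{equation}

Let $A_\mu=\epsilon_\mu Je^{-iq\cdot x}$ and $A_z=0$, with $J=V_1(Qz)$ and
$J'=\partial_zJ$. Apart from the plane wave,
$\frac12\sigma^{AB}F_{AB}=\epsilon_\mu(i\sigma^{\mu\rho}q_\rho J
-\gamma^\mu\gamma_5J')$. In the light-front helicity basis $(\up,\dn)$ the
plus component of the vertex, divided by $2P^+$, is thus
\begin{equation}\label{eq:vertex}
\int dz\begin{pmatrix}
(eJ-c\,zJ')\,\phi_+^2 & -c\,(q^1-iq^2)\,zJ\,\phi_+\phi_-\\[3pt]
c\,(q^1+iq^2)\,zJ\,\phi_+\phi_- & (eJ+c\,zJ')\,\phi_-^2
\end{pmatrix}.
\end{equation}
We use the standard spinor phases, for which the $\up\dn$ element of a current
is $-(q^1-iq^2)F_2/2M$~\cite{BD,BHMS}. Parity is restored by adding a mirror
field with the chiralities exchanged~\cite{HIY}. The average of the two
vertices gives
\begin{align}
F_1(Q^2)&=\frac12\int dz\,\big[eJ\,(\phi_+^2+\phi_-^2)
+c\,zJ'\,(\phi_-^2-\phi_+^2)\big],\label{eq:F1}\\
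F_2(Q^2)&=2Mc\int dz\,zJ\,\phi_+\phi_- .\label{eq:F2}
\end{align}
These are the expressions of Abidin and Carlson~\cite{AC09}, here with the
free propagator. Their couplings $\eta_P$ and $\eta_N$ are our $c$.

\section{Multiparton Wavefunctions in Impact Space}

Consider $n\ge2$ partons with momentum fractions $x_i$, helicities
$\lambda_i$, and transverse positions $\mbf r_i$ measured from the center of
momentum. The LFWFs $\psi_n$ are normalized with the measure
\begin{equation}
d\mu_n=\delta\Big(1-\sum_ix_i\Big)\,\delta^2\Big(\sum_ix_i\mbf r_i\Big)
\prod_{i=1}^n dx_i\,d^2\mbf r_i .
\end{equation}
Sums over helicity, flavor and color are understood. The DYW formula and its
higher moments read~\cite{Soper,BHMS,GPD}
\begin{equation}\label{eq:DYW}
\langle\psi'|\mathcal O_j|\psi\rangle
=\sum_n\int d\mu_n\,\psi_n'^{\,*}\psi_n
\sum_{i=1}^n e_i\,x_i^{\,j-1}e^{i\mbf q\cdot\mbf r_i}.
\end{equation}
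The real bounded weights $e_i$ depend on the species and helicity of the
parton. For $j=1$ and electric charges, (\ref{eq:DYW}) is the matrix element
of $J^+/2P^+$. For $j=2$ and $e_i=1$ it is that of $T^{++}/2(P^+)^2$. In
general it is the $j$-th moment of a parton-helicity-conserving generalized
distribution at zero skewness. The helicity of the hadron may flip.

\subsection{Radial and Internal Variables}

Let $r_i=r_i^1+ir_i^2$. We introduce an auxiliary phase $\theta_i$ for each
parton and define
\begin{equation}\label{eq:z}
z^2=\sum_ix_i\mbf r_i^2=\sum_{i<k}x_ix_k(\mbf r_i-\mbf r_k)^2,\qquad
\omega_i=\begin{pmatrix}u_i\\ v_i\end{pmatrix}
=e^{i\theta_i}\sqrt{x_i}\begin{pmatrix}1\\ r_i/z\end{pmatrix}.
\end{equation}
For $n=2$, $z^2=x(1-x)\mbf b_\perp^2$. The constraints on $x_i$ and $\mbf r_i$
and the definition of $z$ state that $u$ and $v$ are orthonormal vectors in
$\mathbb C^n$. The $2\times n$ matrix $\Omega=(\omega_1,\dots,\omega_n)$ thus
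satisfies $\Omega\Omega^\dagger=\sum_i\omega_i\omega_i^\dagger=1$.

Write $\omega_i\omega_i^\dagger=\frac12y_i(1+\vec\sigma\cdot\nh_i)$, with
$y_i=|\omega_i|^2$. Then $\nh_i$ is precisely the vector (\ref{eq:n}) for
$\mbf r=\mbf r_i$, and
\begin{equation}\label{eq:constraints}
x_i=y_i\,\frac{1+\nh_i^3}{2},\qquad \sum_iy_i=2,\qquad
\sum_iy_i\nh_i=0,\qquad 0\le y_i\le1 .
\end{equation}
Up to signs, the $y_i\nh_i$ are the vector coordinates of Ref.~\cite{dMK}.

To transform the measure put $\beta_i=u_ir_i=zv_i$. We have
$dx_i\,d\theta_i=2\,d^2u_i$ and $d^2\mbf r_i=d^2\beta_i/x_i$, and the delta
functions become $\delta(1-|u|^2)\,\delta^2(u^\dagger\beta)$. Hence $u$ is
uniform on the unit sphere, and $\beta$ has the flat measure on the
$(2n-2)$-dimensional real space orthogonal to $u$, with $|\beta|=z$. It
follows that
\begin{equation}
d\mu_n\prod_i\frac{d\theta_i}{2\pi}
=\frac{C_n\,z^{2n-3}}{x_1\cdots x_n}\,dz\,d\Omega,\qquad
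C_n=\frac{2\pi^{n-1}}{(n-1)!\,(n-2)!}.
\end{equation}
Here $d\Omega$ is the probability distribution of the first two rows of a
Haar-distributed $U(n)$ matrix, and $C_n$ is the volume of the $x$ simplex
times the area of $S^{2n-3}$. The correspondence
\begin{equation}\label{eq:map}
\psi_n(x_i,\mbf r_i)=\sqrt{\frac{x_1\cdots x_n}{C_n\,z^{2n-3}}}\;
\phi(z)\,\chi^{(n)}(\Omega)\Big|_{\theta_i=0}
\end{equation}
therefore identifies the Fock space at fixed total momentum unitarily with
$L^2(dz)\otimes\mathcal K$. The internal states $\chi\in\mathcal K$ have the
norm $\sum_n\int d\Omega\,|\chi^{(n)}|^2$. We abbreviate (\ref{eq:map}) as
$\psi=\phi\chi$.

\subsection{Internal Multiplets}

We extend $\chi$ to nonzero phases by requiring that it be multiplied by
$e^{-2ih_i\theta}$ when $\omega_i\to e^{i\theta}\omega_i$. The natural choice
is $h_i=\lambda_i$. The derivation below holds for any integers $2h_i$
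determined by the discrete labels of the partons.

The group $SU(2)$ now acts on $\mathcal K$ by
$\chi(\Omega)\to\chi(g^{-1}\Omega)$. The action preserves $d\Omega$ and
commutes with the phases and with permutations, so it is unitary and respects
Bose and Fermi statistics. It leaves each $y_i$ fixed and rotates each
$\nh_i$. Since the group is compact, $\mathcal K$ has an orthonormal basis of
multiplets $\chi_m$, $m=-s,\dots,s$. A multiplet may contain components with
different numbers of partons.

For $g=e^{-i\alpha\sigma_3/2}$ we have
$g^{-1}\omega_i=e^{i\alpha/2}(u_i,e^{-i\alpha}v_i)^T$, which is a transverse
rotation combined with a phase. Thus $m=L^z+\sum_ih_i$. This is the total
angular momentum $J^z$ whenever $\sum_ih_i=\sum_i\lambda_i$, as we assume for
nucleons below.

\section{Light-Front Mapping for Arbitrary Fock States}

We can now compare the two descriptions. Take multiplets $\chi_m$ and
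$\chi'_{m'}$ of spins $s$ and $s'$, and states
$\psi=\sum_m\phi_m\chi_m$ and $\psi'=\sum_{m'}\phi'_{m'}\chi'_{m'}$ with
arbitrary square-integrable profiles. For $j=1$ we assume that
$\sum_i|e_i|$ has a finite expectation value in both multiplets. For $j\ge2$
no assumption is needed, because $\sum_iy_i^{j-1}\le2$.

By (\ref{eq:constraints}), the operator in (\ref{eq:DYW}) at fixed $z$ is
$\sum_ie_iy_i^{j-1}f_z(\nh_i)$, where
\begin{equation}
f_z(\nh)=\Big(\frac{1+\nh^3}{2}\Big)^{j-1}e^{i\mbf q\cdot\mbf r(\nh,z)}
\end{equation}
is the same bounded function for all partons and all Fock states. The
functional
\begin{equation}\label{eq:functional}
f\;\mapsto\;\Big\langle\chi'_{m'}\Big|\sum_ie_i\,y_i^{j-1}f(\nh_i)
\Big|\chi_m\Big\rangle
\end{equation}
is a finite complex measure on the sphere, independent of $z$ and $\mbf q$.
When $f$ is a spherical harmonic of degree $\ell$, the operator in
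(\ref{eq:functional}) is an $SU(2)$ tensor of rank $\ell$. By the
Wigner-Eckart theorem its matrix elements vanish unless
$|s-s'|\le\ell\le s+s'$. A finite measure on the sphere is determined by its
harmonic moments. The measure is therefore $W_{m'm}(\nh)\,d\nh/4\pi$, with the
polynomial density
\begin{align}
W(\nh)&=\sum_{|s-s'|\le\ell\le s+s'}T_{a_1\dots a_\ell}\,
\nh^{\langle a_1}\cdots\nh^{a_\ell\rangle},\label{eq:W}\\
(T^{a_1\dots a_\ell})_{m'm}&=\frac{(2\ell+1)!!}{\ell!}
\Big\langle\chi'_{m'}\Big|\sum_ie_i\,y_i^{j-1}\,
\nh_i^{\langle a_1}\cdots\nh_i^{a_\ell\rangle}\Big|\chi_m\Big\rangle .
\label{eq:T}
\end{align}
We set $f=f_z$, use (\ref{eq:master}), and integrate over $z$. The result is
\begin{equation}\label{eq:main}
\boxed{\;
\langle\psi'|\mathcal O_j|\psi\rangle
=\sum_{\ell,\,m',\,m}
\frac{(T_{a_1\dots a_\ell})_{m'm}}{j(j+1)\cdots(j+\ell)}
\int dz\;\phi'^{\,*}_{m'}(z)\,V_j^{a_1\dots a_\ell}(\mbf q,z)\,\phi_m(z).\;}
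\end{equation}

Equation (\ref{eq:main}) holds for all $Q$. Its left side is the exact
light-front overlap. Its right side is a finite sum of AdS overlaps, local in
$z$, in which the hadron couples to the spin-$j$ propagator and to at most
$s+s'$ of its derivatives. For each $j$ and $\ell$ the parton structure enters
through one number, the reduced matrix element of (\ref{eq:T}), which is the
bulk coupling constant. It is the same for all radial excitations and for the
transitions between them.

Since the multiplets form a basis, any normalizable light-front state is a sum
of such modes, and (\ref{eq:main}) applies term by term. The sum converges
whenever $\mathcal O_j$ is bounded, in particular for $j\ge2$, and for $j=1$
if the number of charged partons is bounded.

The lowest couplings are universal. For $j=1$ the $\ell=0$ coefficient is the
total charge. For $j=2$ and $e_i=1$ the constraints (\ref{eq:constraints})
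give
\begin{equation}\label{eq:univ}
T_{m'm}=2\langle\chi'_{m'}|\chi_m\rangle,\qquad (T^a)_{m'm}=0 .
\end{equation}
Every multiplet thus couples to $V_2$ with unit strength, and none couples to
its first derivative.

\subsection{The Radial Wave Equation}

At fixed $x_i$ the invariant mass $\sum_i\mbf k_{\perp i}^2/x_i$ of massless
partons is minus the Laplacian in the $2n-2$ independent real components of
$\beta$. Suppose that $\chi_m$ is, at fixed $x_i$, a spherical harmonic of
degree $K$ in $v$. In a potential $U(z)$, separation of variables gives
\begin{equation}\label{eq:LFSE}
\Big[-\frac{d^2}{dz^2}+\frac{4\nu^2-1}{4z^2}+U(z)\Big]\phi_m=M^2\phi_m,
\qquad \nu=n-2+K .
\end{equation}
For $U=0$ this is the bulk equation of Ref.~\cite{dMK}. The regular solution
has $\Phi=z^{3/2}\phi\sim z^{n+K}$, so the twist is $n+K$. The Dirac system
(\ref{eq:Dirac}) implies two equations of this form, with indices $\nu$ and
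$\nu+1$ and potentials $U_+=\kappa^4z^2+2(\nu+1)\kappa^2$ and
$U_-=\kappa^4z^2+2\nu\kappa^2$.

\subsection{Uniqueness of the Holographic Variable}\label{sec:unique}

Could another variable have been used? Let $\zeta(x_i,\mbf r_i)\ge0$ be
translation invariant and locally Lipschitz in the positions, and let it vanish
when all partons coincide. We call it canonical if
$\sum_i|\nabla_{\mbf r_i}\zeta|^2/x_i=1$ almost everywhere. This is the
condition for the invariant mass to produce the term $-d^2/d\zeta^2$ of the
AdS wave equation. A canonical variable has unit gradient in $\beta$ and
vanishes at $\beta=0$. Consequently
\begin{equation}\label{eq:ineq}
\zeta\le z .
\end{equation}

Consider any normalized state of definite $J^z$, with any Fock content. Let
$|\phi(\zeta)|^2$ be the probability density of $\zeta$, with
$\langle\zeta^2\rangle<\infty$. From (\ref{eq:DYW}),
$A(Q^2)=\langle\sum_ix_iJ_0(Q|\mbf r_i|)\rangle$. Both $4[1-J_0(t)]/t^2$ and,
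by (\ref{eq:V}), $4[1-V_2(t)]/t^2$ lie between 0 and 1 and tend to 1 as
$t\to0$. These bounds and Fatou's lemma give
\begin{equation}\label{eq:slopes}
\lim_{Q\to0}\frac{4}{Q^2}\big[1-A(Q^2)\big]=\langle z^2\rangle,\qquad
\lim_{Q\to0}\frac{4}{Q^2}\Big[1-\int d\zeta\,V_2(Q\zeta)|\phi|^2\Big]
=\langle\zeta^2\rangle .
\end{equation}
If the AdS formula (\ref{eq:FA}) for $A$ holds with the variable $\zeta$, then
$\langle z^2-\zeta^2\rangle=0$. By (\ref{eq:ineq}), $\zeta=z$ almost everywhere
on the support of the wavefunction.

The spectator variable of Refs.~\cite{BdT06,BdT07,BdT08} for a struck parton
$k$ is $\zeta_k=\sqrt{x_k/(1-x_k)}\,|\mbf r_k|$. It is the length of an
orthogonal projection of $\beta$, and hence canonical. However,
\begin{equation}
z^2=\zeta_k^2+\sum_{i\ne k}x_i
\Big(\mbf r_i+\frac{x_k\mbf r_k}{1-x_k}\Big)^2 ,
\end{equation}
and the last term is positive almost everywhere for $n\ge3$. No wavefunction
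of three or more partons satisfies the gravitational mapping with $|\phi|^2$
equal to the density of $\zeta_k$, or to an average of these densities over
$k$.

The same argument limits the use of confined currents. The soft-wall graviton
propagator of Ref.~\cite{AC09} is
\begin{equation}
\Gamma(a+2)\,U(a,-1,2\kappa^2\zeta^2)
=\int_0^\infty du\,u\,e^{-u}\Big(1+\frac{2\kappa^2\zeta^2}{u}\Big)^{-a},
\qquad a=\frac{Q^2}{8\kappa^2},
\end{equation}
where $U(a,b,w)$ is the confluent hypergeometric function. Since
$\ln(1+t)<t$, substituting it for $V_2$ makes the second limit in
(\ref{eq:slopes}) strictly smaller than $\langle\zeta^2\rangle$, and thus than
$\langle z^2\rangle$. No admixture of higher Fock states can reproduce this
overlap while $|\phi|^2$ remains the density of a canonical variable.

\section{Analytic Results for Wavefunctions and Form Factors}

\subsection{Wavefunctions of Arbitrary Twist}

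For a singlet only $\ell=0$ occurs in (\ref{eq:main}), and both formulas
(\ref{eq:FA}) hold exactly. The simplest $n$-parton singlet has $h_i=0$ and
constant $\chi$. It has $K=0$ and twist $n$, and
\begin{equation}\label{eq:scalar}
|\psi_n(x_i,\mbf r_i)|^2=\frac{(n-1)!\,(n-2)!}{2\pi^{n-1}}\;
x_1\cdots x_n\,\frac{|\Phi(z)|^2}{z^{2n}} .
\end{equation}
For $n=2$ this is the relation of Brodsky and
de T\'eramond~\cite{BdT06,BdT07}. For larger $n$ it is a complete wavefunction,
symmetric in the coordinates of all the partons.

The $x_i$ are uniform on the simplex, so each parton has the distribution
$(n-1)(1-x)^{n-2}$ and carries the mean fraction $1/n$. The momentum sum rule
is satisfied. All moments of the generalized distribution of one parton follow
from (\ref{eq:main}), with the coefficient read off at $Q=0$:
\begin{equation}
\int_0^1dx\,x^{j-1}H(x,Q^2)=\frac{\Gamma(n)\Gamma(j)}{\Gamma(n+j-1)}
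\int\frac{dz}{z^3}\,V_j(Qz)\,|\Phi(z)|^2 .
\end{equation}
For the ground state of (\ref{eq:LFSE}) with $U=\kappa^4z^2$ plus a constant
we find
\begin{equation}
\psi_n=\sqrt{(n-1)!}\,\Big(\frac{\kappa}{\sqrt\pi}\Big)^{n-1}
\sqrt{x_1\cdots x_n}\;e^{-\frac12\kappa^2\sum_ix_i\mbf r_i^2}.
\end{equation}
At fixed $x_i$ the positions are Gaussian, with
\begin{equation}\label{eq:cov}
\langle\mbf r_i\cdot\mbf r_k\rangle
=\frac1{\kappa^2}\Big(\frac{\delta_{ik}}{x_i}-1\Big).
\end{equation}
The form factor of a state of unit charge is therefore
\begin{equation}
F(Q^2)=(n-1)\int_0^1dx\,(1-x)^{n-2}\,e^{-\frac{Q^2}{4\kappa^2}\frac{1-x}{x}}
\;\longrightarrow\;(n-1)!\,\Big(\frac{4\kappa^2}{Q^2}\Big)^{n-1}
\end{equation}
at large $Q^2$. The limit agrees in power and normalization with the twist-$n$
AdS form factor of Ref.~\cite{BdT07}.

\subsection{The Nucleon Dirac and Pauli Form Factors}

Let $\chi_{\pm1/2}$ be any doublet of total charge $e$. It may contain gluons
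and sea quarks. For the electromagnetic current the Wigner-Eckart theorem
reduces (\ref{eq:W}) to $W=e+\eta\,\vec\sigma\cdot\nh$, where
\begin{equation}\label{eq:eta}
\eta=3\,\Big\langle\chi_{1/2}\Big|\sum_ie_i\,
\frac{z^2-\mbf r_i^2}{z^2+\mbf r_i^2}\Big|\chi_{1/2}\Big\rangle .
\end{equation}
By (\ref{eq:Va}), the kernel in (\ref{eq:main}) is the matrix
\begin{equation}\label{eq:kernel}
eJ+\frac\eta2\Big[iz\,(q^1\sigma_1+q^2\sigma_2)\,J-\sigma_3\,zJ'\Big].
\end{equation}
Evaluated between the states $\psi_\up=\phi_+\chi_{1/2}$ and
$\psi_\dn=i\phi_-\chi_{-1/2}$, it gives all four entries of the AdS vertex
(\ref{eq:vertex}), with
\begin{equation}\label{eq:c}
c=\eta/2 .
\end{equation}
The diagonal entries alone fix $c$. The magnitude and the $Q$ dependence of
the spin-flip entries then agree with no further freedom. The factor $i$
specifies which light-front state is identified with the spinor $u(P,\dn)$ of
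the AdS mode. The sign of $F_2$ refers to this identification.

To include parity, let $Y$ be the reflection $r_i\to r_i^*$ together with the
reversal of all $\lambda_i$ and $h_i$. With the usual helicity phases,
$Y^2=-1$ on a nucleon. The mirror doublet is
$\tilde\chi_{\pm1/2}=\pm Y\chi_{\mp1/2}$. Since $Y$ reverses the second
component of $\nh$, its density is $\tilde W=e-\eta\,\vec\sigma\cdot\nh$.
Assume that the two doublets have no parton helicity configuration in common,
as happens when $\sum_i\lambda_i$ has a definite sign in $\chi$. The current
then does not connect them. The states
\begin{equation}\label{eq:nucleon}
\psi_\up=\frac{\phi_+\chi_{1/2}+i\phi_-\tilde\chi_{1/2}}{\sqrt2},\qquad
\psi_\dn=\frac{\phi_+\tilde\chi_{-1/2}+i\phi_-\chi_{-1/2}}{\sqrt2}
\end{equation}
satisfy $Y\psi_\up=-\psi_\dn$. Inserting them in (\ref{eq:kernel}), with
$\eta\to-\eta$ for the mirror components, we obtain exactly (\ref{eq:F1}) and
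(\ref{eq:F2}). The nonminimal AdS interaction, including its contribution to
$F_1$, is thus the DYW overlap of pointlike constituents.

The coupling is bounded. If only the partons of one sign of charge are kept,
with weights $|e_i|$, then $W=N+\eta'\vec\sigma\cdot\nh$ is a nonnegative
matrix and $|\eta'|\le N$. Combining the two signs gives
\begin{equation}
|c|\le\frac12\Big\langle\sum_i|e_i|\Big\rangle .
\end{equation}
For three-quark doublets, $|c_p|\le5/6$ and $|c_n|\le2/3$.

\subsection{Anomalous Magnetic Moments}

Multiply the first equation in (\ref{eq:Dirac}) by $z\phi_+$ and integrate by
parts. Equations (\ref{eq:F2}) and (\ref{eq:c}) then give
\begin{equation}\label{eq:moment}
F_2(0)=\eta\Big(\nu+1+\kappa^2\int dz\,z^2\phi_+^2\Big).
\end{equation}
The soft-wall ground state has $\phi_+\propto z^{\nu+1/2}e^{-\kappa^2z^2/2}$
and $M^2=4\kappa^2(\nu+1)$, so that $F_2(0)=2(\nu+1)\eta$. For a hard wall
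with $\phi_+(z_0)=0$ the result is $(\nu+1)\eta$.

As a first example, let quark 1 carry the helicity and isospin of the nucleon,
and let quarks 2 and 3 form a $ud$ pair of zero helicity and isospin. We treat
quark 1 as distinguishable from the pair. Exchange terms are thus neglected,
as in diquark models, but all three quarks keep their own coordinates. With
$h_i=(\frac12,0,0)$ the simplest doublet is
\begin{equation}\label{eq:ex1}
\chi_{1/2}=\sqrt3\,u_1^*,\qquad \chi_{-1/2}=\sqrt3\,v_1^* .
\end{equation}
Its components have $K=0$ and $1$. By (\ref{eq:LFSE}) these are the twist-3
and twist-4 components of the Dirac mode with $\nu=1$.

Here $\chi_{m'}^*\chi_m=3(\omega_1\omega_1^\dagger)_{m'm}$. In the measure
$d\Omega$, each $y_i$ is independent of $\nh_i$ and has mean $2/3$. Quark 1
therefore contributes $e_1(1+\vec\sigma\cdot\nh)$ to $W$. At fixed $\omega_2$,
the symmetry between quarks 1 and 3 and the relation
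$\Omega\Omega^\dagger=1$ show that $\omega_1\omega_1^\dagger$ averages to
$\frac12(1-\omega_2\omega_2^\dagger)$. Quark 2 thus contributes
$e_2(1-\frac12\vec\sigma\cdot\nh)$, and similarly for quark 3. Hence
$\eta=e_1-\frac12(e_2+e_3)$, and in the soft-wall model
\begin{equation}\label{eq:numbers}
c_p=-c_n=\frac14,\qquad F_2^p(0)=2,\qquad F_2^n(0)=-2 ,
\end{equation}
independently of $\kappa$. The measured moments are $1.793$ and $-1.913$, and
the soft-wall couplings fitted to them in Ref.~\cite{AC09} are $0.224$ and
$-0.239$.

We can check (\ref{eq:numbers}) without the group theory. The wavefunction
$i\phi_-\chi_{-1/2}$ equals $\phi_+\chi_{1/2}$ multiplied by
$i\kappa r_1^*/\sqrt2$. Expanding (\ref{eq:DYW}) to first order in $\mbf q$
gives $F_2(0)=(M\kappa/\sqrt2)\sum_ie_i\langle\mbf r_i\cdot\mbf r_1\rangle$.
The weight on the simplex is $3x_1$, so $\langle1/x_1\rangle=3$. With
(\ref{eq:cov}) and $M=2\sqrt2\,\kappa$ we recover $F_2(0)=2(3e_1-e)=\pm2$.

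Physical helicities and exact Fermi statistics can also be accommodated. Take
$h_i=\lambda_i=(-\frac12,-\frac12,\frac12)$, with quarks 1 and 2 in an
isoscalar state, and
\begin{equation}
(\chi_{1/2},\chi_{-1/2})\propto(u_1v_2-u_2v_1)\,(u_3^*,v_3^*).
\end{equation}
The pair is antisymmetric in space, flavor and color. Quark 3 has the opposite
helicity, so antisymmetrization produces no exchange terms. The components
have $K=1$ and $2$, corresponding to $\nu=2$.

Since $|u_1v_2-u_2v_1|^2=1-y_3$, quark 3 contributes
$e_3(1+\vec\sigma\cdot\nh)$. For quark 1 we choose $\omega_1=(\sqrt y,0)^T$,
where $y$ has the density $2y$. Then
$(\omega_2,\omega_3)={\rm diag}(\sqrt{1-y},1)\,G$ with $G$ Haar-distributed in
$U(2)$, and $t=|G_{12}|^2$ is uniform on $[0,1]$. The diagonal elements of $W$
are proportional to the averages of $y(1-y)t^2$ and $y\,t(1-t)$, which are
$1/18$ and $1/9$. Quarks 1 and 2 thus each contribute
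$e_i(1-\frac13\vec\sigma\cdot\nh)$, so that $\eta_p=5/9$ and $\eta_n=-4/9$.
The proton and neutron moments are $10/3$ and $-8/3$ for the soft wall, and
half as large for the hard wall.

The relation (\ref{eq:c}) is exact for every doublet. As the two examples
show, the numerical values depend on the choice of doublet and of wall, and
the closeness of (\ref{eq:numbers}) to experiment is a property of one model.

\subsection{The Nucleon Gravitational Form Factors}

Between doublets only $\ell=0$ and $\ell=1$ occur, and for the
energy-momentum tensor both couplings are fixed by (\ref{eq:univ}). If $\Pi$
is the projector on the sum of all doublets, (\ref{eq:main}) becomes the
operator identity
\begin{equation}\label{eq:PiT}
\Pi\,\mathcal O_2\,\Pi=V_2(Qz)\,\Pi .
\end{equation}
The right side conserves $J^z$, whereas
$\langle\psi_\up|\mathcal O_2|\psi_\dn\rangle
=-(q^1-iq^2)B(Q^2)/2M$~\cite{BHMS}. For any superposition of orthonormal
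doublets, with arbitrary profiles $\phi_\alpha$, it follows that
\begin{equation}
A(Q^2)=\int dz\,V_2(Qz)\sum_\alpha|\phi_\alpha(z)|^2,\qquad B(Q^2)=0
\end{equation}
for all $Q^2$. This is the result of minimal gravitational coupling in
AdS~\cite{AC09}. On the light front it was known at $Q=0$ for all
states~\cite{BHMS}, and at finite $Q$ for symmetric two-body
wavefunctions~\cite{Cao}. Here it holds for any number of quarks and gluons.

Conversely, a nonzero $B$ requires multiplets with $s\ge3/2$. Let $\mathcal P$
be their probability in each nucleon helicity state. The operator
$D=\mathcal O_2-V_2(Qz)$ has norm at most 2, and by (\ref{eq:PiT}) it equals
$(1-\Pi)D+\Pi D(1-\Pi)$. Every nucleon wavefunction therefore obeys
\begin{equation}
\frac{Q\,|B(Q^2)|}{2M}\le4\sqrt{\mathcal P}.
\end{equation}

\section{Conclusions}

The equality of light-front and AdS current matrix elements extends from
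two-parton states to the whole Fock space. With $z^2=\sum_ix_i\mbf r_i^2$,
each internal $SU(2)$ multiplet couples locally to the bulk-to-boundary
propagators, and its coupling constants are the parton matrix elements
(\ref{eq:T}). Singlets give wavefunctions for modes of any twist. Doublets
give the Dirac and Pauli vertices of the nucleon and a vanishing
gravitomagnetic form factor. The gravitational radius singles out $z$ among
all canonical variables.

These results are kinematical. They do not derive the confining potential from
QCD, nor do they determine which multiplets dominate a physical hadron. They
concern the free propagators, for which the charge radius of a charged singlet
diverges logarithmically, just as for two partons. We have not mapped the
confined electromagnetic current or treated nonzero skewness, and
Section~\ref{sec:unique} shows that the soft-wall graviton admits no mapping
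of this form. Any wavefunction obtained by diagonalizing a light-front
Hamiltonian can, however, be projected on the multiplets. Equation
(\ref{eq:T}) then determines the bulk couplings of the corresponding hadron.

\end{document}
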